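\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\link}{Link}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
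\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dirac operators with rough magnetic links]{Dirac operators with rough magnetic links:\\ the optimal regularity of the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Portmann, Sok and Solovej constructed self-adjoint Dirac operators on $\Sp^3$ whose magnetic field is carried by a smooth link. We determine how much regularity the link needs. Their operator extends, with discrete spectrum and continuously in the norm resolvent sense, to links in which a component of flux $2\pi\alpha$ is of class $C^1$ if $0<\alpha\le\frac12$, and of class $C^r$ with $r>\alpha+\frac12$ if $\frac12<\alpha<1$. These thresholds are optimal for every flux.
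\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic link is a magnetic field concentrated on finitely many disjoint closed curves. The corresponding Dirac operator needs a boundary condition on these curves. The natural one allows a spinor to be singular only if its singular part has spin opposite to the tangent. This condition refers to the first derivative of the curve, but for large flux it removes a \emph{subleading} singularity, and so it is sensitive to finer features. In this paper we find the regularity at which the condition ceases to be stable, and we construct the operator above that regularity.

\subsection{Overview}

For smooth links, Portmann, Sok and Solovej \cite{PSS1} proved that this boundary condition gives a self-adjoint operator with discrete spectrum. They also proved strong resolvent continuity when the link and its Seifert surfaces vary in the $C^\infty$ topology. Their subsequent papers treat the spectral flow \cite{PSS2} and show that the operator is a norm resolvent limit of Dirac operators with smooth fields \cite{PSS3}. All three papers use normal coordinates around the link, which requires at least bounded curvature.

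Flux $\pi$ also occurs in the theory of $\Z/2$ harmonic spinors. Bera and Walpuski \cite{BW} describe the closed extensions of the Dirac operator for a smooth branching locus of codimension two. Takahashi \cite{Ta} and Parker \cite{Pa} study how zero modes of the minimal operator respond to deformations of the curve. Haydys, Mazzeo and Takahashi \cite{HMT} prove an index theorem when the locus is a graph with smooth edges. We know of no earlier result on the operator of \cite{PSS1} for curves that are rough everywhere, nor of a regularity threshold that depends on the flux.

Several of our tools have known counterparts. To flatten the link we use a change of variables of the type employed by David, Feneuil and Mayboroda \cite{DFM}, in which the curve is smoothed at a scale equal to the distance from it. Measuring the failure of conformality by a quadratic Carleson condition is familiar from the work of Semmes \cite{Se}. Measuring boundary regularity by multiplier norms is due to Maz'ya and Shaposhnikova \cite{MS}. For flux below $\pi$, our description of the domain is analogous to that of the distinguished extension for Coulomb potentials, see \cite{Ne}. One of our counterexamples uses the zero modes of Aharonov and Casher \cite{AC}.

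\subsection{Main results}

Consider a knot with flux $2\pi\alpha$, $0<\alpha<1$. We call it \emph{admissible} if it is $C^1$ and, in the case $\alpha>\frac12$, its derivative is a limit of smooth functions in the multiplier norm of $H^{\alpha-1/2}$. Theorem~\ref{thm:main} states that the operator of \cite{PSS1} has a unique norm resolvent continuous extension to all links with admissible components. The resulting operators are self-adjoint, local, and have discrete spectrum.

Theorem~\ref{thm:sharp} shows that the regularity cannot be lowered. Together the two theorems give a complete answer on the H\"older scale (Corollary~\ref{cor:holder}): the Dirac operator depends continuously on the knot in the $C^r$ topology if and only if
\[
r\ge1\quad\text{when }\alpha\le\tfrac12,\qquad\qquad r>\alpha+\tfrac12\quad\text{when }\alpha>\tfrac12 .
\]
We also obtain finer information at both thresholds. For $\alpha>\frac12$, continuity holds in the Besov space $B^{\alpha+1/2}_{\infty,q}$ exactly when $q\le2$. For $\alpha\le\frac12$, there is a Lipschitz knot, smooth except at one point, for which the boundary condition forces essential spectrum.

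The exponent $\alpha+\frac12$ has the following origin. Near a straight line the two singular solutions have sizes $\rho^{-\alpha}$ and $\rho^{\alpha-1}$, and they have the same angular momentum. To first order, bending the line changes the angular momentum. The two solutions are therefore coupled only at second order. For a helix of slope $\eps$ and frequency $N$ we compute this coupling, and find a non-zero multiple of $\eps^2N^{2\alpha-1}$ to leading order.

\subsubsection*{\bf Notation:}
We write $\T=\R/2\pi\Z$ and $p=-i\partial_s$ on $\T$. The Pauli matrices are $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, the standard basis of $\C^2$ is $\xi_+,\xi_-$, and $\psi_\pm$ are the components of a spinor. Inner products are antilinear in the first argument, and $\norm{\cdot}$ is an $L^2$ norm. For $1<r<2$, $C^r$ means $C^{1,r-1}$. For a flux $2\pi\alpha$ we set
\[
\kappa:=\alpha-\tfrac12\in(-\tfrac12,\tfrac12).
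\]

\section{Rough links as magnetic fields on $\Sp^3$}

\subsubsection*{\bf Convention:}
A link $\gamma=(\gamma_1,\dots,\gamma_K)$ consists of $C^1$ embeddings $\T\to\Sp^3$ with disjoint images. The fluxes $2\pi\alpha_j$, $0<\alpha_j<1$, are fixed. Near a given link we work in a stereographic chart whose pole is not on the link.

\subsection{Admissible links}

For a function $h$ on $\T$ let
\[
\norm h_{\cM_\alpha}:=\begin{cases}\norm h_{L^\infty},&\kappa\le0,\\[1mm]
\norm h_{L^\infty}+\sup\{\norm{ha}_{H^\kappa}:\norm a_{H^\kappa(\T)}=1\},&\kappa>0,\end{cases}
\]
and let $\cM_\alpha$ be the closure of $C^\infty(\T)$ in this norm. Thus $\cM_\alpha=C^0(\T)$ for $\alpha\le\frac12$. For $\kappa>0$, the description of $H^\kappa$ by differences gives
\begin{equation}\label{eq:besov}
\norm h_{\cM_\alpha}^2\le C\Big(\norm h_{L^\infty}^2+\int_0^\pi\norm{h(\cdot+t)-h}_{L^\infty}^2\frac{\dd t}{t^{1+2\kappa}}\Big)=C\norm h^2_{B^\kappa_{\infty,2}}.
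\end{equation}
Hence $C^\beta\subset B^\kappa_{\infty,2}\subset\cM_\alpha$ for every $\beta>\kappa$.

A link is \emph{admissible} if $\gamma_j'\in\cM_{\alpha_j}$ for all $j$. We compare nearby admissible links by
\[
\dist(\gamma,\wt\gamma):=\sum_j\big(\norm{\gamma_j-\wt\gamma_j}_{L^\infty}+\norm{\gamma_j'-\wt\gamma_j'}_{\cM_{\alpha_j}}\big).
\]
Smooth links are dense. Since $\cM_\alpha$ is a Banach algebra containing $C^1(\T)$, neither the class nor its topology depends on the chart.

\subsection{The operator for a smooth link}

Let $A_\gamma$ be the Biot--Savart potential on $\Sp^3$ of the current $\sum_j2\pi\alpha_j[\gamma_j]$. We use only three of its properties. It is a smooth, real, closed one-form on $\Sp^3\setminus\gamma$. Its integral over a loop $c$ is $2\pi\sum_j\alpha_j\link(c,\gamma_j)$. If $\gamma^{(n)}\to\gamma$ in $C^1$, then $A_{\gamma^{(n)}}\to A_\gamma$ in $C^\infty_{\mathrm{loc}}(\Sp^3\setminus\gamma)$.

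Let $\sD_\gamma$ be the Dirac operator with potential $A_\gamma$, acting on distributions on $\Sp^3\setminus\gamma$. In the stereographic chart,
\[
\sD_\gamma=\Omega^{-2}\,\sigma\cdot(-i\nabla+A_\gamma)\,\Omega,\qquad\Omega(x)=\frac2{1+|x|^2}.
\]
The maximal domain is $\cA_\gamma:=\{\psi\in L^2(\Sp^3)^2:\sD_\gamma\psi\in L^2\}$. Derivatives are always taken off the link. Put $d=\dist(\cdot,\gamma)$. The potential can be gauged away on each ball of a Whitney cover of $\Sp^3\setminus\gamma$. Summing the interior elliptic estimates gives
\begin{equation}\label{eq:interior}
\norm{d^{1-b}(\nabla+iA_\gamma)\psi}\le C\big(\norm{d^{-b}\psi}+\norm{\sD_\gamma\psi}\big),\qquad\psi\in\cA_\gamma,\quad0\le b\le1.
\end{equation}

\begin{theorem}[Portmann, Sok, Solovej \cite{PSS1}]\label{thm:pss}
Let $\gamma$ be a smooth link. Let $Q$ be a Lipschitz matrix function which equals $\frac12(1+\sigma\cdot\gamma'/|\gamma'|)$ on $\gamma$. Then the restriction $\cD_\gamma$ of $\sD_\gamma$ to those $\psi\in\cA_\gamma$ for which
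\begin{equation}\label{eq:bc}
(\nabla+iA_\gamma)(Q\psi)\in L^2
\end{equation}
is self-adjoint.
\end{theorem}

This is the operator $\cD^{(-)}_{\boldsymbol A}$ of \cite[Section~3.3]{PSS1}, after the gauge transformation that removes the phase jumps across the Seifert surfaces. By \eqref{eq:interior} with $b=0$, the choice of $Q$ is immaterial.

\section{The Dirac operator for an admissible link}

\subsection{Self-adjointness and continuity}

\begin{theorem}\label{thm:main}
There is exactly one way to assign to each admissible link $\gamma$ a self-adjoint operator $\cD_\gamma$ in $L^2(\Sp^3)^2$ so that $\gamma\mapsto(\cD_\gamma+i)^{-1}$ is norm continuous and smooth links are assigned the operator of Theorem~\ref{thm:pss}. These operators have the following properties.
\begin{enumerate}
\item $\cD_\gamma$ is a restriction of $\sD_\gamma|_{\cA_\gamma}$, and its domain is stable under multiplication by smooth functions.
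\item $\cD_\gamma$ has compact resolvent.
\item The domain is given by \eqref{eq:domain} below. At a component with $\alpha_j<\frac12$, the condition in \eqref{eq:domain} is equivalent to $\dist(\cdot,\gamma_j)^{-1/2}\psi\in L^2$.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{PSS1} one may also choose the opposite spin on any component. As explained there, this amounts to reversing its orientation and replacing $\alpha_j$ by $1-\alpha_j$. Theorem~\ref{thm:main} therefore applies to all $2^K$ of these extensions. In particular, for arbitrary fluxes, at least one of them is available on every $C^1$ link, and all of them are available on every $C^{3/2}$ link.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

The constructions below are carried out separately near each component, and we omit its index.

\subsubsection{Weights}

A \emph{weight} is a bounded measurable function $w(s,\rho)\ge0$ on $\T\times(0,1]$. Put $[w]:=\sup w$ if $\kappa<0$. If $\kappa\ge0$, put
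\[
[w]:=\sup w+\sup_{\norm a_{H^\kappa}=1}\Big(\int_0^1\!\!\int_\T w^2\,|e^{-\rho|p|}a|^2\,\frac{\dd s\,\dd\rho}{\rho^{1+2\kappa}}\Big)^{1/2}.
\]
This quantity is monotone and countably subadditive. We say that $w$ is \emph{vanishing} if $[w\one_{\rho\le\delta}]\to0$ as $\delta\to0$. The weight $\rho^b$ is vanishing for $b>\max(\kappa,0)$, in particular for $b\ge\alpha/2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item If $\zeta\in C_0^\infty(\R)$ and $\zeta(0)=0$, then $[\,|\zeta(\rho p)h|\,]\le C\norm h_{\cM_\alpha}$.
\item Let $w^\sharp(s,\rho):=\big(\rho\int_\rho^1w(s,t)^2t^{-2}\dd t\big)^{1/2}$. Then $[w^\sharp]\le C[w]$. If $w$ is vanishing, so is $w^\sharp$.
\end{enumerate}
\end{lemma}

\subsubsection{The model case}

Let $M=\R^2\times\T$, with coordinates $(u_1,u_2,s)$ and $u_1+iu_2=\rho e^{i\theta}$. Let $M_\delta=\{\rho\le\delta\}$. We identify $u$ with $(u_1,u_2,0)$ and set
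\[
\Pi:=-i\nabla+\alpha\,\dd\theta+\tfrac12\dd s,\qquad\sD_0:=\sigma\cdot\Pi,\qquad\sigma_\rho:=\sigma\cdot u/\rho,\qquad|\psi|_1:=|\psi|+\rho|\Pi\psi|.
\]
Let $\cD_0$ be $\sD_0$ on the domain $\{\psi\in L^2:\sD_0\psi\in L^2,\ \Pi\psi_+\in L^2\}$. Up to the bounded term $\frac12\sigma_3$, this is the self-adjoint model operator of \cite[Section~3.2.2]{PSS1}. On spinors
\[
\rho^{-1/2}e^{i(k-1/2)s}\begin{pmatrix}F_+(\rho)e^{i(m-1)\theta}\\F_-(\rho)e^{im\theta}\end{pmatrix},\qquad k\in\Z+\tfrac12,\quad m\in\Z,
\]
it acts on $F\in L^2(\R_+,\dd\rho)^2$ as
\[
d_{k,m}=k\sigma_3-i\sigma_1\partial_\rho+\frac{m+\kappa}\rho\,\sigma_2 .
\]
For $m\ne0$ we have $|m+\kappa|>\frac12$, and $d_{k,m}$ is essentially self-adjoint on $C_0^\infty(\R_+)^2$. For $m=0$ there are two homogeneous solutions, with leading terms $\rho^{-\kappa}\xi_-$ and $\rho^\kappa\xi_+$. The boundary condition is $\lim_{\rho\to0}\rho^{-\kappa}F_+=0$, which selects the first. Since $\sigma_3$ preserves the domain and anticommutes with $d_{k,m}-k\sigma_3$, we have $d_{k,m}^2\ge k^2$. Hence $\cD_0$ is invertible. Let $P$ be the projection onto $m=0$ and $P^\perp=1-P$. Both commute with functions of $(s,\rho)$.

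Let $0<\delta\le1$, and let $\mu$ be a weight, zero for $\rho>\delta$, such that
\begin{equation}\label{eq:mu}
[\mu]\le1,\qquad\mu\ge c\rho^{\alpha/2}\ \text{ for }\rho\le\delta,
\end{equation}
with some $c>0$. Let $\cY$ be the Hilbert space of spinors supported in $M_\delta$ with norm
\[
\norm f_\cY^2:=\norm{\rho^{1/2}\mu^{-1}Pf}^2+\norm{\rho^{1/2}P^\perp f}^2 .
\]
It contains $L^2(M_\delta)^2$ continuously and densely. The following estimate is proved in the Appendix.

\begin{proposition}\label{prop:model}
The operator $\cD_0^{-1}$ extends to a bounded map $\cY\to L^2(M)^2$, with a bound depending only on $\alpha,\delta,c$. It is compact as a map into $L^2(M_\delta)^2$. The spinor $\psi=\cD_0^{-1}f$ solves $\sD_0\psi=f$ off the axis, and
\begin{multline}\label{eq:model}
\norm{\rho^{-1/2}|P^\perp\psi|_1}+\norm{\rho^{-1/2}\mu|P\psi|_1}\\
+\norm{\rho^{1/2}\Pi_3P\psi}+\norm{\rho^{-1/2}(\rho\partial_\rho+\alpha)P\psi}\le C\norm f_\cY,
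\end{multline}
where $C$ depends only on $\alpha$.
\end{proposition}

By a \emph{radial cutoff} we mean a smooth function $\chi(\rho)$ supported in $\rho<\delta$ and equal to $1$ near $0$. Radial cutoffs preserve $\cD_0^{-1}\cY$. Indeed, the identity
\[
\chi\cD_0^{-1}f=\cD_0^{-1}\big(\chi f-i\chi'\sigma_\rho\cD_0^{-1}f\big)
\]
holds for $f\in L^2(M_\delta)^2$ and extends to $\cY$ by continuity.

\subsubsection{Coordinates near the link}\label{sec:coord}

Fix an admissible link $\gamma$ and smooth links $\gamma^{(n)}$ with
\begin{equation}\label{eq:fast}
\sum_n\dist(\gamma^{(n)},\gamma)<\infty .
\end{equation}
We describe the construction for $\gamma$. The same construction is applied to $\gamma^{(n)}$ for large $n$, with constants independent of $n$, and the resulting objects carry the index $n$.

Fix a real, even $\eta\in C_0^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$, and put
\[
X(s,\rho):=\eta(\rho p)\gamma,\qquad T:=\partial_sX,\qquad\lambda:=|T|,\qquad\ell:=\log\lambda,\qquad\be_3:=T/\lambda .
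\]
For small $\rho$ the function $\lambda$ is bounded above and away from zero. Each of $\partial_\rho X$, $\rho\partial_sT$ and $\rho\partial_\rho T$ has the form $\zeta(\rho p)\gamma'$ with $\zeta$ as in Lemma~\ref{lem:weights}. Therefore
\[
w_\gamma:=|\partial_\rho X|+\rho|\partial_sT|+\rho|\partial_\rho T|\qquad\text{satisfies}\qquad[w_\gamma]\le C\norm{\gamma'}_{\cM_\alpha}.
\]
The weight $w_\gamma$ is subadditive in $\gamma$, and is $O(\rho)$ if $\gamma$ is smooth. So it is vanishing whenever $\gamma'\in\cM_\alpha$. By \eqref{eq:fast} and Lemma~\ref{lem:weights}, the weights
\[
w_0:=w_\gamma+\sum_nw_{\gamma^{(n)}-\gamma},\qquad w:=w_0+w_0^\sharp+\rho^{\alpha/2}
\]
are vanishing. Note that $w_0$ dominates $w_\gamma$ and every $w_{\gamma^{(n)}}$.

Choose a smooth vector field on $\T$ that is nowhere parallel to $\gamma'$. For $\rho\le\rho_0$, with $\rho_0$ small, the Gram--Schmidt process completes $\be_3$ to a positive orthonormal frame $O'$, which is a smooth function of $(s,T)$. Let $O=(\be_1,\be_2,\be_3)\in\mathrm{SO}(3)$ be the frame that equals $O'$ at $\rho=\rho_0$ and is transported inwards by
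\begin{equation}\label{eq:transport}
\partial_\rho\be_j=-(\be_j\cdot\partial_\rho\be_3)\,\be_3,\qquad j=1,2.
\end{equation}
Define $\omega_s,\omega_\rho$ by $O^{-1}\partial_sO=\omega_s\times$ and $O^{-1}\partial_\rho O=\omega_\rho\times$. Their first two components are bounded by $Cw_0/\rho$. The third component of $\omega_\rho$ is zero. That of $\omega_s$ is the twist $\tau=\be_2\cdot\partial_s\be_1$. From \eqref{eq:transport},
\[
|\partial_\rho\tau|=|\partial_\rho\be_2\cdot\partial_s\be_1-\partial_s\be_2\cdot\partial_\rho\be_1|\le2|\partial_\rho\be_3||\partial_s\be_3|\le Cw_0^2\rho^{-2}.
\]
Integration from $\rho_0$ gives $\rho|\tau|\le C(\rho+(w_0^\sharp)^2)$. With $\bb:=\lambda^{-1}O^{-1}\partial_\rho X$ we thus have
\begin{equation}\label{eq:bounds}
|\bb|+\rho\big(|\nabla\ell|+|\omega_s|+|\omega_\rho|\big)\le Cw,\qquad\rho|\tau|\le Cw^2 .
\end{equation}
The quadratic bound on the twist is the reason for using \eqref{eq:transport}.

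The coordinates are given by
\[
\Phi(u,s):=X(s,\rho)+\lambda(s,\rho)\,O(s,\rho)u .
\]
Off the axis $\Phi$ is smooth, and $\dd\Phi=\lambda O(1+S)$, where
\begin{equation}\label{eq:S}
S=(\partial_s\ell\;u+\omega_s\times u)\,\dd s+(\bb+\partial_\rho\ell\;u+\omega_\rho\times u)\,\dd\rho,\qquad|S|\le Cw .
\end{equation}
To see that $\Phi$ is injective, define $\Phi'$ in the same way using $O'$. Since $\partial_\rho X$ and $\rho\nabla(\lambda O')$ tend to zero uniformly as $\rho\to0$, the map $\Phi'$ is $C^1$ up to the axis, with invertible differential there. So it embeds $M_\delta$ for small $\delta$. The same $\delta$ works for large $n$, because $\Phi_n'\to\Phi'$ in $C^1$. Finally, $\Phi$ is the composition of $\Phi'$ with a map that rotates each circle $\{s,\rho=\text{const}\}$.

Thus $\Phi$ maps $M_\delta$ homeomorphically onto a neighborhood of the component, is a diffeomorphism off the axis, and $\dist(\Phi,\gamma)$ is comparable to $\rho$. We take $\delta$ so small that $|S|\le\frac12$ and that the neighborhoods of different components are disjoint.

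\subsubsection{The Dirac operator in these coordinates}

Lift $O$ to $U\in\mathrm{SU}(2)$, so that $U\sigma_aU^{-1}=\sigma\cdot\be_a$ and
\[
U^{-1}\dd U=-\tfrac i2\sigma\cdot(\omega_s\dd s+\omega_\rho\dd\rho).
\]
The punctured tube retracts to a torus. Hence $\Phi^*A_\gamma=\alpha\,\dd\theta+\nu\,\dd s+\dd\varphi$ for a constant $\nu$ and a real function $\varphi$. If $U$ is antiperiodic in $s$, we replace $(\varphi,\nu)$ by $(\varphi+\frac s2,\nu-\frac12)$, so that $e^{-i\varphi}U$ is always single valued. Define $J\psi$ on $M_\delta$ by
\[
(\Omega\psi)\circ\Phi=e^{-i\varphi}\lambda^{-\alpha}U\,J\psi .
\]
Then $J$ is an isomorphism between the $L^2$ spaces of the two tubes. The chain rule gives
\begin{equation}\label{eq:conj}
J\sD_\gamma\psi=(\lambda\,\Omega\circ\Phi)^{-1}(\sD_0+\cV)J\psi,
\end{equation}
where
\[
\sD_0+\cV=\sum_{a,b=1}^3\sigma_a\big[(1+S)^{-1}\big]_{ba}\Big(\Pi_b+i\alpha\partial_b\ell-iU^{-1}\partial_bU+(\nu-\tfrac12)\delta_{b3}\Big).
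\]
We set $\cV=0$ outside $M_\delta$. With suitable normalizations, $\Phi_n,\lambda_n,U_n,\varphi_n,\nu_n$ converge to their counterparts for $\gamma$, smoothly on compact sets off the axis. So the coefficients of $\cV_n$ converge there. Moreover the uniformly bounded maps $J_n^{-1}$, followed by extension by zero, converge strongly to $J^{-1}$.

The next lemma is the central estimate. The power $\lambda^{-\alpha}$ in the definition of $J$ is chosen to make it hold.

\begin{lemma}\label{lem:small}
Let $\mu$ satisfy \eqref{eq:mu}, and suppose that $w\le\eps\mu$ on $M_\delta$, with $\eps\le1$. Then the operators $\cV\cD_0^{-1}$ and $\cV_n\cD_0^{-1}$ on $\cY$ have norm at most $C\eps$, with $C$ independent of $\delta$, $\mu$ and $n$. Moreover $\cV_n\cD_0^{-1}\to\cV\cD_0^{-1}$ strongly.
\end{lemma}

\begin{proof}
Let $\psi=\cD_0^{-1}f$. By \eqref{eq:bounds} and \eqref{eq:S}, $|\cV\phi|\le Cw\rho^{-1}|\phi|_1$ for every $\phi$. Hence
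\[
\norm{\cV P^\perp\psi}_\cY\le C\eps\norm{\rho^{-1/2}|P^\perp\psi|_1},\qquad\norm{P^\perp\cV P\psi}_\cY\le C\eps\norm{\rho^{-1/2}\mu|P\psi|_1}.
\]
It remains to estimate $P\cV P\psi$. Call a term \emph{quadratic} if its value on $\phi$ is bounded by $Cw^2\rho^{-1}|\phi|_1$. Such a term contributes at most $C\eps^2\norm{\rho^{-1/2}\mu|P\psi|_1}$. The term containing $\nu$ is quadratic because $w^2\ge\rho$. So, up to quadratic terms, $\cV$ equals
\begin{multline*}
\sigma_3\big(-(\partial_s\ell\;u+\omega_s\times u)\cdot\Pi+i\alpha\partial_s\ell-\tfrac12\sigma\cdot\omega_s\big)\\
+\sigma_\rho\big(-(\bb+\partial_\rho\ell\;u+\omega_\rho\times u)\cdot\Pi+i\alpha\partial_\rho\ell-\tfrac12\sigma\cdot\omega_\rho\big).
\end{multline*}
Consider the half turn $(R\phi)(u,s)=-\sigma_3\phi(-u,s)$. It acts as $(-1)^m$ on the fiber $(k,m)$. Conjugation by $R$ changes the sign of $u,\sigma_1,\sigma_2,\Pi_1,\Pi_2$. It fixes $\sigma_3,\sigma_\rho,\Pi_3$ and all functions of $(s,\rho)$. The terms containing the first two components of $\bb$, $\omega_s$ or $\omega_\rho$ therefore anticommute with $R$, and they do not contribute to $P\cV P$. The terms containing $\tau$ are quadratic by \eqref{eq:bounds}. Since $u\cdot\Pi=-i\rho\partial_\rho$, what is left is
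\[
i(\partial_s\ell\;\sigma_3+\partial_\rho\ell\;\sigma_\rho)(\rho\partial_\rho+\alpha)-\bb_3\,\sigma_\rho\Pi_3 .
\]
Its contribution is at most $C\eps$ times the last two terms on the left of \eqref{eq:model}. This proves the norm bound.

All these estimates can be restricted to $\{\rho<\delta'\}$. They show that $\norm{\one_{\rho<\delta'}\cV_n\psi}_\cY\to0$ as $\delta'\to0$, uniformly in $n$. On $\{\rho\ge\delta'\}$ the coefficients converge uniformly. Strong convergence follows.
\end{proof}

\subsubsection{End of the proof}\label{sec:end}

Take $\eps=[w\one_{\rho\le\delta}]$ and $\mu=\eps^{-1}w\one_{\rho\le\delta}$. If $\alpha<\frac12$, take $\mu=\one_{\rho\le\delta}$ instead. Since $w$ is vanishing, we can fix $\delta$ so that the norms in Lemma~\ref{lem:small} are at most $\frac12$. Fix a radial cutoff $\chi$ and define
\begin{equation}\label{eq:domain}
\fD:=\{\psi\in\cA_\gamma:\ \chi J\psi\in\cD_0^{-1}\cY\text{ at every component}\}.
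\end{equation}
Define $\fD_n$ likewise for $\gamma^{(n)}$, and write $\sD_n=\sD_{\gamma^{(n)}}$ and $\cD_n=\cD_{\gamma^{(n)}}$.

\medskip\noindent\textit{Smooth links:} We claim that $\fD_n=\dom\cD_n$. For fixed $n$ we have $w_{\gamma^{(n)}}=O(\rho)$. Hence $S_n=O(\rho)$, the gradients of $\lambda_n$ and $U_n$ are bounded, and
\begin{equation}\label{eq:smoothV}
|\cV_n\phi|\le C_n|\phi|_1 .
\end{equation}
Let $\psi\in\cA_{\gamma^{(n)}}$. By \eqref{eq:interior}, $|J_n\psi|_1\in L^2$. Then \eqref{eq:conj} and \eqref{eq:smoothV} give $\sD_0(\chi J_n\psi)\in L^2$. Consequently $\chi J_n\psi\in\cD_0^{-1}\cY$ if and only if $\chi J_n\psi\in\dom\cD_0$, that is, if and only if $\Pi(\chi J_n\psi)_+\in L^2$. This is \eqref{eq:bc} with $Q=\frac12(1+\sigma\cdot\be_{3,n})\circ\Phi_n^{-1}$ near the link.

\medskip\noindent\textit{Compactness:} Let $\psi_n\in\fD_n$ with $\norm{\psi_n}+\norm{\sD_n\psi_n}$ bounded. We claim that, along a subsequence, $\psi_n\to\psi\in\fD$ in $L^2$ and $\sD_n\psi_n\rightharpoonup\sD_\gamma\psi$.

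By interior regularity we may assume that $\psi_n\to\psi\in\cA_\gamma$ in $L^2_{\mathrm{loc}}(\Sp^3\setminus\gamma)$ and that $\sD_n\psi_n\rightharpoonup\sD_\gamma\psi$. Write $\chi J_n\psi_n=\cD_0^{-1}f_n$. By \eqref{eq:conj},
\[
(1+\cV_n\cD_0^{-1})f_n=(\sD_0+\cV_n)(\chi J_n\psi_n)
\]
is bounded in $L^2(M_\delta)^2$. So $f_n$ is bounded in $\cY$, and we may assume $f_n\rightharpoonup f$. By Proposition~\ref{prop:model}, $\chi J_n\psi_n\to\cD_0^{-1}f$ in $L^2$. Hence no mass concentrates on the link, and $\chi J\psi=\cD_0^{-1}f$. This proves the claim. The same argument with $\gamma$ in place of $\gamma^{(n)}$ shows that $\fD$, with the graph norm, embeds compactly in $L^2$.

\medskip\noindent\textit{Approximation:} Let $\psi\in\fD$. We claim that there are $\psi_n\in\fD_n$ with $\psi_n\to\psi$ and $\sD_n\psi_n\to\sD_\gamma\psi$ in $L^2$.

If $\psi$ vanishes near $\gamma$, take $\psi_n=\psi$. It therefore suffices to approximate $J^{-1}(\chi J\psi)$. Write $\chi J\psi=\cD_0^{-1}f$, and let $g=(1+\cV\cD_0^{-1})f$. By \eqref{eq:conj}, $g\in L^2$. By Lemma~\ref{lem:small},
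\[
f_n:=(1+\cV_n\cD_0^{-1})^{-1}g\to f\quad\text{in }\cY .
\]
Let $\chi_1$ be a radial cutoff equal to $1$ near $\supp\chi$. Then $\chi_1\cD_0^{-1}f_n\to\chi J\psi$ in $L^2$, and
\[
(\sD_0+\cV_n)(\chi_1\cD_0^{-1}f_n)=g+[\sD_0+\cV_n,\chi_1]\,\cD_0^{-1}f_n\to g\quad\text{in }L^2 .
\]
Here we used that the commutators are uniformly bounded and are supported where $\cD_0^{-1}f=0$. The spinors $J_n^{-1}(\chi_1\cD_0^{-1}f_n)\in\fD_n$ give the required approximation.

\medskip\noindent\textit{Self-adjointness:} Let $\cD$ be the restriction of $\sD_\gamma$ to $\fD$. The approximation step and Theorem~\ref{thm:pss} show that $\cD$ is symmetric. Let $g_n\rightharpoonup g$ in $L^2$, and apply the compactness step to $(\cD_n\pm i)^{-1}g_n$. Every subsequence has a further subsequence that converges strongly to some $\psi\in\fD$ with $(\cD\pm i)\psi=g$. Thus $\cD\pm i$ is onto, and $\cD$ is self-adjoint, with compact resolvent. It also follows that
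\[
\big((\cD_n+i)^{-1}-(\cD+i)^{-1}\big)g_n\to0
\]
for every weakly convergent sequence $g_n$, and likewise along subsequences. So the resolvents converge in norm.

\medskip\noindent\textit{Continuity:} Two sequences satisfying \eqref{eq:fast} can be interlaced into a third one. Hence $\cD_\gamma:=\cD$ does not depend on the sequence or on any other choice. Every sequence of smooth links tending to $\gamma$ has a subsequence satisfying \eqref{eq:fast}. Therefore the resolvent, as a function on the dense set of smooth links, has the limit $(\cD_\gamma+i)^{-1}$ at each admissible $\gamma$. This gives the existence and uniqueness of the continuous extension.

If $\vartheta$ is smooth and $\psi_n$ approximates $\psi\in\fD$ as above, then $\vartheta\psi_n\in\dom\cD_n$. The compactness step gives $\vartheta\psi\in\fD$.

Finally let $\alpha<\frac12$, so that $\mu=\one_{\rho\le\delta}$. If $\chi J\psi\in\cD_0^{-1}\cY$, then $\rho^{-1/2}\chi J\psi\in L^2$ by \eqref{eq:model}. Conversely, let $\psi\in\cA_\gamma$ and $\rho^{-1/2}J\psi\in L^2$. Applying \eqref{eq:interior} with $b=\frac12$ to $J^{-1}(\chi J\psi)$ shows that $f:=\sD_0(\chi J\psi)$ lies in $\cY$. The uniqueness statement preceding \eqref{eq:hardy} gives $\chi J\psi=\cD_0^{-1}f$. \qed

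\section{Optimality of the regularity assumptions}

\subsection{Helices and cables}

\begin{theorem}\label{thm:sharp}
Consider knots with flux $2\pi\alpha$.
\begin{enumerate}
\item Let $\alpha>\frac12$. There are smooth knots $\gamma^{(n)}$ and $\gamma$ such that $\gamma^{(n)}\to\gamma$ in $B^{\alpha+1/2}_{\infty,q}$ for all $2<q\le\infty$, in particular in $C^{\alpha+1/2}$, but $\cD_{\gamma^{(n)}}$ does not converge to $\cD_\gamma$ in the strong resolvent sense.
\item Let $\alpha\le\frac12$. For every smooth knot $\gamma$ there are smooth knots $\gamma^{(n)}$, with uniformly bounded derivatives and equal to $\gamma$ outside intervals of length tending to zero, such that $\cD_{\gamma^{(n)}}$ does not converge to $\cD_\gamma$ in the norm resolvent sense.
\item Let $\alpha\le\frac12$. There is an injective Lipschitz map $\gamma_*:\T\to\Sp^3$, smooth and regular except at one point, with the following property. Every self-adjoint restriction of $\sD_{\gamma_*}|_{\cA_{\gamma_*}}$ whose domain contains all $\psi\in\cA_{\gamma_*}$ that vanish near this point and satisfy \eqref{eq:bc} has $0$ in its essential spectrum.
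\end{enumerate}
\end{theorem}

The knots in (2) converge in $C^r$ for every $r<1$. Together with Theorem~\ref{thm:main} and \eqref{eq:besov}, this gives the following.

\begin{corollary}\label{cor:holder}
Let $r>0$. The map $\gamma\mapsto(\cD_\gamma+i)^{-1}$ on smooth knots with flux $2\pi\alpha$ is norm continuous for the $C^r$ topology if and only if either $\alpha\le\frac12$ and $r\ge1$, or $\alpha>\frac12$ and $r>\alpha+\frac12$. In these cases it extends continuously to all $C^r$ knots. For $\alpha>\frac12$ and $1\le q\le\infty$, it is continuous for the topology of $B^{\alpha+1/2}_{\infty,q}$ if and only if $q\le2$.
\end{corollary}

\begin{rem}
The knot $\gamma_*$ is not bi-Lipschitz. We make no claim about polygonal or other bi-Lipschitz links that fail to be $C^1$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}

\subsubsection{A periodic helix}

We first work in the flat space $M$. Let
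\[
\phi(s)=\phi_n(s):=\sum_Nc_Ne^{iNs},\qquad c_N:=n^{-1/2}N^{-1-\kappa},\qquad N\in\{2^{n+1},2^{n+2},\dots,2^{2n}\}.
\]
The norm of this lacunary sum in $B^{1+\kappa}_{\infty,q}$ is of order $n^{1/q-1/2}$. It tends to zero for $q>2$. Regard $\phi$ as $\R^2$-valued, and consider the curve $s\mapsto(t\phi(s),s)$, where $|t|\le1$ and $n$ is large.

We apply the construction of Section~\ref{sec:coord} with $X=(t\eta(\rho p)\phi,s)$. For $\rho\ge2^{-n}$ we have $X=(0,s)$, and there we take $O=1$ and $U=1$. We also take $\Omega=1$, $\varphi=0$ and $\nu=\frac12$. The resulting map $\Phi_t$ is the identity for $\rho\ge2^{-n}$, and the perturbation $\cV_t$ vanishes there. For $\rho\le4^{-n}$ the functions $X,\lambda,O$ do not depend on $\rho$, so that $\Phi_t$ is affine in $u$.

Summing geometric series shows that the weight $w_\gamma$ of this curve is at most $C|t|v_n$, where
\[
v_n(\rho):=n^{-1/2}\min\big(\rho^\kappa,\,4^{n(1-\kappa)}\rho\big)\one_{\rho\le2^{-n}} .
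\]
We have
\[
\int_0^1v_n^2\frac{\dd\rho}{\rho^{1+2\kappa}}\le C,\qquad\sup v_n+\int_0^1v_n\frac{\dd\rho}\rho\le C2^{-n\kappa}.
\]
Hence $[v_n]\le C$. So $\mu:=c(v_n+v_n^\sharp+\rho^{\alpha/2})$ satisfies \eqref{eq:mu} with $\delta=1$ and with $c$ independent of $n$. Moreover $\dd\Phi_t\to1$ uniformly as $n\to\infty$, so that $\Phi_t$ is a smooth diffeomorphism of $M$.

The coefficients of $\cV_t$ extend holomorphically to complex $|t|<1$. Indeed, $\lambda=(1+t^2|\eta(\rho p)\phi'|^2)^{1/2}$. The matrices $O$ and $U$ solve linear differential equations in $\rho$ whose coefficients are holomorphic in $t$ and bounded by $Cv_n/\rho$. So they are holomorphic and uniformly close to $1$. With scalar products extended bilinearly, the derivation of \eqref{eq:bounds} applies with $w=C|t|\mu$; here $\tau=0$ for $\rho\ge2^{-n}$. The term containing $\nu$ is absent. The proof of Lemma~\ref{lem:small} now gives $\norm{\cV_t\cD_0^{-1}}_{\cY\to\cY}\le C|t|$. This is at most $\frac12$ on a disc $|t|\le t_0$ independent of $n$.

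Choose $\psi_0\in\dom\cD_0$ in the fiber $(k,m)=(\frac12,0)$, smooth off the axis and supported in $\rho<1$, which solves $\sD_0\psi_0=0$ for $\rho<\frac12$ and has leading term $\rho^{-\alpha}\xi_-$. Put
\[
f:=\cD_0\psi_0,\qquad\wt\psi(t):=\cD_0^{-1}(1+\cV_t\cD_0^{-1})^{-1}f,\qquad E_n(t):=\cip f{\wt\psi(t)} .
\]
Then $(\sD_0+\cV_t)\wt\psi(t)=f$. On $|t|<t_0$ the spinors $\wt\psi(t)\in L^2$ and the functions $E_n$ are holomorphic and bounded, uniformly in $n$. The following computation is carried out in the Appendix.

\begin{lemma}\label{lem:second}
We have $E_n'(0)=0$ and
\[
\tfrac12E_n''(0)=4\pi^2\,\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}\sum_Nc_N^2\Big(\frac{N-1/2}2\Big)^{1+2\alpha}.
\]
\end{lemma}

Since $c_N^2=n^{-1}N^{-1-2\alpha}$, this expression has a positive limit. By Cauchy's estimates the Taylor remainder is $O(|t|^3)$, uniformly in $n$. We can therefore fix a small real $t\ne0$ such that
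\[
\liminf_nE_n(t)>\cip f{\psi_0}.
\]
Along a subsequence, $\wt\psi(t)\rightharpoonup\psi_\infty$ in $L^2$. Then $\sD_0\psi_\infty=f$ off the axis and $\psi_\infty\ne\psi_0$. Since $\cD_0$ is injective, $\psi_\infty\notin\dom\cD_0$. So there is a point $(0,s_0)$ of the axis such that $\Pi(\psi_\infty)_+$ is not square integrable in any neighborhood of it.

In contrast, $\wt\psi(t)\in\dom\cD_0$ for each $n$. Indeed, the bound \eqref{eq:smoothV} holds for $\cV_t$, and together with \eqref{eq:model} it gives $\cV_t\wt\psi(t)\in L^2$.

\subsubsection{Passage to $\Sp^3$}

In the stereographic chart choose a smooth knot with $\gamma(s)=(0,0,s)$ for $|s-s_0|\le3$, and with no other points in the ball of radius $3$ about $\gamma(s_0)$. Let
\[
\gamma^{(n)}:=\gamma+(t\vartheta_1\phi_n,0),
\]
where $\vartheta_1$ is smooth, equals $1$ for $|s-s_0|\le2$, and is supported in $|s-s_0|<\frac52$. Then $\gamma^{(n)}\to\gamma$ in the stated topologies.

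On the unit ball about $(0,s_0)$, off the axis, write $\Phi_t^*A_{\gamma^{(n)}}=\alpha\,\dd\theta+\frac12\dd s+\dd\varphi_n$. We normalize $\varphi_n$ so that it converges locally uniformly to the corresponding function $\varphi$ for $\gamma$. Let $\vartheta$ be a smooth cutoff in this ball, equal to $1$ near the center. Define $\psi_n$ by
\[
(\Omega\psi_n)\circ\Phi_t=e^{-i\varphi_n}\lambda^{-\alpha}U\,\vartheta\,\wt\psi(t).
\]
By \eqref{eq:conj} and the first step of Section~\ref{sec:end}, $\psi_n\in\dom\cD_{\gamma^{(n)}}$, and $g_n:=(\cD_{\gamma^{(n)}}+i)\psi_n$ is bounded in $L^2$. Also $\psi_n\rightharpoonup\Omega^{-1}e^{-i\varphi}\vartheta\psi_\infty$, and this limit violates \eqref{eq:bc}.

Pass to a subsequence with $g_n\rightharpoonup g$. Strong resolvent convergence would give $\psi_n\rightharpoonup(\cD_\gamma+i)^{-1}g\in\dom\cD_\gamma$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(2) and (3)}

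We construct links of bounded length in Euclidean $\R^3$ that carry approximate zero modes. Small copies of them are then attached to a given knot.

\subsubsection{A thin cable}

Take a smooth figure-eight curve in a horizontal plane whose branches are straight near the crossing. Replace a short piece of one branch by a bridge lying in a vertical plane. This gives a knot $\cC$, which we parametrize by arc length. It has a periodic frame $O=(\be_1,\be_2,\cC')$ with $\be_j'=-k_j\cC'$: on the planar part one normal is vertical, and on the bridge the other normal is constant. The figure-eight has turning number zero. Hence $O$ is a contractible loop in $\mathrm{SO}(3)$, and it has a periodic lift $U$.

On a fixed tube around $\cC$ use the coordinates $\cC(s)+u_1\be_1+u_2\be_2$, and let $h=1-k_1u_1-k_2u_2$. Choose an integer $L$ with $1<L\alpha<2$. For small $r>0$ consider the $L$ closed curves $u=u^{(j)}:=(jr,0)$, $1\le j\le L$. Their total linking number with $\cC$ does not depend on $r$. Add a fixed link outside the tube which has the opposite linking number with $\cC$. Give every component the flux $2\pi\alpha$.

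The period of the potential along $\cC$ is then zero. So in the tube we may use the gauge $A=\alpha\sum_j\dd\arg(u-u^{(j)})$. Since $U^{-1}\partial_sU=-\frac i2(k_1\sigma_2-k_2\sigma_1)$, the Euclidean Dirac operator $\sD$ satisfies
\[
U^{-1}\sD U=-ih^{-1}\sigma_3\partial_s+h^{-1/2}\Big(\sum_{a=1}^2\sigma_a(-i\partial_{u_a}+A_a)\Big)h^{1/2}.
\]
The operator in parentheses annihilates the Aharonov--Casher mode $G_r\xi_-$, where $G_r=\prod_j|u-u^{(j)}|^{-\alpha}$. Let $\chi(u)$ be a fixed cutoff in the tube, equal to $1$ near $u=0$, and put
\[
\psi_r:=h^{-1/2}\chi\,G_r\,U\xi_- .
\]
This spinor satisfies \eqref{eq:bc}, since $\cC'$ is the tangent of each of the $L$ curves. Furthermore $|\sD\psi_r|\le C|u|G_r$. Because $L\alpha<2$, the norm $\norm{\sD\psi_r}$ stays bounded as $r\to0$. Because $L\alpha>1$, we have $\norm{\psi_r}\to\infty$. Given $\eps>0$, fix $r$ with $\norm{\sD\psi_r}<\eps\norm{\psi_r}$.

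\subsubsection{Opening a passage}

The segment $I=\{s=0,\ u_2=0\}$ crosses the tube and meets all $L$ curves. Since $2\alpha\le1$,
\[
\int|\psi_r|^2\,\dd u_1\le C_r\big(1+|\log|u_2||\big).
\]
Let $y=(s^2+u_2^2)^{1/2}$. Let $\vartheta(y)$ be smooth, with values in $[0,1]$, equal to $0$ near $y=0$ and to $1$ for $y\ge y_0$. For small $y_0$,
\[
\norm{\,|\nabla\vartheta|\,\psi_r}^2\le C_r\int_0^{y_0}|\vartheta'(y)|^2\,y\,|\log y|\,\dd y .
\]
The infimum of the right side over such $\vartheta$ is zero, since $\int_0^{y_0}(y|\log y|)^{-1}\dd y=\infty$. Choosing first $y_0$ and then $\vartheta$, we obtain a spinor $\psi=\vartheta\psi_r$ that vanishes near $I$ and still satisfies $\norm{\sD\psi}<\eps\norm\psi$.

The link and $\supp\psi$ lie in a fixed ball. Using a thin cylinder around $I$, we can join each component to the outside of this ball by an arc that avoids $\supp\psi$. These arcs can be taken disjoint, meeting the link only at their endpoints. Their lengths and the length of the link are bounded independently of $\eps$.

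\subsubsection{Attaching the cable}

Let $\gamma$ be a smooth knot, let $s_0\in\T$, and take $\eps=\delta^2$ with $\delta$ small. Shrink the configuration by the factor $\delta$. Place its ball at distance $O(\delta)$ from $\gamma(s_0)$, disjoint from $\gamma$. Prolong the arcs to $\gamma$, and form the oriented band sum of $\gamma$ with all the components along thin bands that follow the arcs. The result is a smooth knot $\gamma_\delta$. The added length is $O(\delta)$. We can therefore parametrize $\gamma_\delta$ with bounded speed so that it equals $\gamma$ for $|s-s_0|\ge\delta$.

The bands avoid a neighborhood of $\supp\psi$ inside the ball, and loops in the ball do not link $\gamma$. On this neighborhood, $A_{\gamma_\delta}$ thus has the same periods as the potential of the shrunken link. A gauge transformation and multiplication by $\Omega^{-1}$ now give $\psi_\delta\in\dom\cD_{\gamma_\delta}$, supported within $O(\delta)$ of $\gamma(s_0)$, with
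\[
\norm{\psi_\delta}=1,\qquad\norm{\cD_{\gamma_\delta}\psi_\delta}\le C\eps/\delta=C\delta .
\]
Thus $g_\delta:=(\cD_{\gamma_\delta}+i)\psi_\delta\rightharpoonup0$, while $\norm{(\cD_{\gamma_\delta}+i)^{-1}g_\delta}=1$. The resolvents cannot converge in norm to a compact operator. This proves (2).

For (3), make these modifications simultaneously at $s_0=2^{-n}$ with $\delta=4^{-n}$, for all large $n$. They take place in disjoint balls. They produce an injective Lipschitz curve $\gamma_*$ that is smooth and regular away from $s=0$. The corresponding spinors are orthonormal, vanish near $\gamma_*(0)$, satisfy \eqref{eq:bc}, and have $\norm{\sD_{\gamma_*}\psi_\delta}\to0$. Weyl's criterion completes the proof. \qed

\appendix
\section{}

\subsection{Proof of Proposition~\ref{prop:model}}

By density it suffices to prove \eqref{eq:model} for smooth $f$ with compact support in $0<\rho<\delta$. We use the same letter for $f$ and its radial profiles.

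\medskip\noindent\textit{A Hardy inequality:} Let $\varkappa=m+\kappa\ne0$. Then
\[
\rho^{1/2}d_{k,m}\rho^{1/2}=H+\varkappa\sigma_2,\qquad H:=k\rho\,\sigma_3-i\sigma_1(\rho\partial_\rho+\tfrac12).
\]
In the variable $\log\rho$, $H$ is a Dirac operator on the line with a smooth potential. So it is essentially self-adjoint on $C_0^\infty$. It anticommutes with $\sigma_2$, and
\[
\norm{(H+\varkappa\sigma_2)v}^2=\norm{Hv}^2+\varkappa^2\norm v^2,\qquad\norm{Hv}^2=\norm{(\rho\partial_\rho+\tfrac12)v}^2+\norm{k\rho v}^2-\cip v{k\rho\sigma_2v}.
\]
Hence, whenever $\rho^{1/2}f\in L^2$, the differential equation $d_{k,m}F=f$ has exactly one solution with $\rho^{-1/2}F\in L^2$. It is $F=r_{k,m}f:=\rho^{1/2}(H+\varkappa\sigma_2)^{-1}\rho^{1/2}f$, and
\begin{equation}\label{eq:hardy}
|\varkappa|\,\norm{\rho^{-1/2}F}+\norm{\rho^{1/2}kF}+\norm{\rho^{1/2}F'}\le C(1+|\varkappa|^{-1})\norm{\rho^{1/2}f}.
\end{equation}
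In particular $F\in L^2$. For $m\ne0$ this gives $r_{k,m}f=d_{k,m}^{-1}f$. The same holds for $m=0$ and $\kappa<0$, because $\rho^{-1/2}F\in L^2$ then excludes the solution $\rho^\kappa\xi_+$. This proves \eqref{eq:model} for $P^\perp\psi$, and for $P\psi$ if $\kappa<0$.

From now on let $m=0$ and $\kappa\ge0$. Regard $F=\rho^{1/2}(e^{i\theta}\psi_+,\psi_-)$ as a function of $(s,\rho)$, with norms taken in $L^2(\dd s\,\dd\rho)$. We have to show that
\begin{equation}\label{eq:crit}
\cN(F):=\norm{\rho^{-1/2}\mu F}+\norm{\rho^{1/2}\Pi_3F}+\norm{\rho^{1/2}(\partial_\rho+\kappa/\rho)F}\le C\norm{\rho^{1/2}\mu^{-1}f}.
\end{equation}
For $a\in L^2(\T)$ put $Ea:=(\rho|\Pi_3|)^{-\kappa}e^{-\rho|\Pi_3|}a$. Since $[\mu]\le1$ and $\norm{e^{-\rho|\Pi_3|}-e^{-\rho|p|}}\le\rho/2$,
\begin{equation}\label{eq:E}
\norm{\rho^{-1/2}\mu Ea}\le C\norm a .
\end{equation}

\medskip\noindent\textit{The case $\kappa>0$:} The square integrable solutions of $d_{k,0}F=0$ are the multiples of $\phi^{\sgn k}(|k|\rho)$, where
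\[
\phi^\pm(x)=\sqrt x\begin{pmatrix}\mp iK_{1-\alpha}(x)\\K_\alpha(x)\end{pmatrix}.
\]
The operator $d_{k,0}^{-1}-r_{k,0}$ is symmetric on $C_0^\infty$ and takes values in this line. Its kernel is therefore a multiple of $\phi^{\pm}(|k|\rho)\,\phi^{\pm}(|k|\rho')^*$. By scaling, the multiple depends only on $\sgn k$ and $\alpha$. Let $\cK$ be the operator that multiplies the $k$-th Fourier mode of $a\in L^2(\T)$ by $\phi^{\sgn k}(|k|\rho)$. We have shown that
\[
F=\Big(\bigoplus_kr_{k,0}\Big)f+\cK B\cK^*f,
\]
with $B$ a bounded Fourier multiplier. The first term satisfies \eqref{eq:crit} by \eqref{eq:hardy}. The expansions of the Bessel functions give
\[
\phi^\pm(x)=c_\alpha x^{-\kappa}e^{-x}\xi_-+O(x^\kappa e^{-x/2}),\qquad(\partial_x+\kappa/x)\phi^\pm(x)=O(x^{\kappa-1}e^{-x/2}).
\]
By \eqref{eq:E} and Plancherel's theorem, $\cN(\cK a)\le C\norm a$. By duality, $\norm{\cK^*f}\le C\norm{\rho^{1/2}\mu^{-1}f}$. This proves \eqref{eq:crit}.

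\medskip\noindent\textit{The case $\kappa=0$:} By the equation, it is enough to bound the first two terms of $\cN(F)$. The square of $d_{k,0}$ is $k^2-\partial_\rho^2$, with the Dirichlet condition for $F_+$ and the Neumann condition for $F_-$. Put $x=|k|\rho$ and $x'=|k|\rho'$. Applying $d_{k,0}$ to the Green function of its square, we find that $d_{k,0}^{-1}$ has the kernel
\begin{multline*}
\tfrac12\big(\sgn k\,\sigma_3+i\sgn(x-x')\sigma_1\big)\big(e^{-|x-x'|}-e^{-x-x'}\big)\\
+e^{-x-x'}\begin{pmatrix}0&i\\0&-\sgn k\end{pmatrix}-i\sigma_1e^{-x-x'}\one_{\rho<\rho'} .
\end{multline*}
The first term is handled by Young's inequality, because
\[
\frac{1+x}{\sqrt{xx'}}\big(e^{-|x-x'|}-e^{-x-x'}\big)\le C(1+|x-x'|)e^{-|x-x'|}.
\]
The second has the form $EBE^*$ with $B$ bounded. It is handled by \eqref{eq:E}, its dual, and $\norm{\rho^{1/2}\Pi_3Ea}=\frac12\norm a$.

For the third term, the bound on $\rho^{1/2}\Pi_3F$ follows from $(x/x')^{1/2}e^{-x-x'}\one_{x<x'}\le e^{-x-x'}$. Next, the kernel of $e^{-\rho|\Pi_3|}$ is the periodization of $e^{-is/2}$ times the Poisson kernel, so $|e^{-\rho|\Pi_3|}a|\le e^{-\rho|p|}|a|$. The third term is thus bounded pointwise by
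\[
e^{-\rho|p|}\int_0^\delta e^{-\rho'|p|}|f(\cdot,\rho')|\,\dd\rho'.
\]
Using $[\mu]\le1$ once directly and once in dual form gives the bound on $\rho^{-1/2}\mu F$.

\medskip\noindent\textit{Boundedness and compactness:} By \eqref{eq:mu} and \eqref{eq:model}, $\rho^{(\alpha-1)/2}|\psi|_1$ is bounded in $L^2(M_\delta)$. As $\alpha<1$, this gives compactness into $L^2(M_\delta)^2$. Outside $M_\delta$ we use $\norm{\rho^{1/2}\psi}\le2\norm{\rho^{1/2}\Pi_3\psi}$. \qed

\subsection{Technical Lemmas}

\subsubsection*{Proof of Lemma~\ref{lem:weights}}

Write $\zeta(\rho p)h(s)=\int_\R\check\zeta(y)h(s-\rho y)\,\dd y$, where $\check\zeta$ is a Schwartz function. The supremum bounds in (1) and (2) are immediate. This gives both norm estimates for $\kappa<0$.

For $\kappa=0$, part (1) combines two classical facts, see \cite[Chapters II and IV]{St}. First, $|\zeta(\rho p)h|^2\dd s\,\dd\rho/\rho$ is a Carleson measure of norm at most $C\norm h_{L^\infty}^2$. Second, the Poisson extension maps $L^2$ into $L^2$ of any Carleson measure, with squared norm at most a constant times the Carleson norm.

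For $\kappa>0$, put $a_\rho=e^{-\rho|p|}a$ and use the identity
\[
a_\rho\,\zeta(\rho p)h=\zeta(\rho p)(ha)+\int\check\zeta(y)\,h(s-\rho y)\big(a_\rho(s)-a(s-\rho y)\big)\dd y .
\]
Take norms in $L^2(\rho^{-1-2\kappa}\dd s\,\dd\rho)$. By Plancherel's theorem the first term has norm at most $C\norm{ha}_{H^\kappa}$. Likewise $a_\rho(s)-a(s-\rho y)$ has norm at most $C(1+|y|)^\kappa\norm a_{H^\kappa}$, because $|e^{-|x|}-e^{-ixy}|\le\min(2,(1+|y|)|x|)$. Minkowski's inequality gives (1).

For (2) with $\kappa\ge0$, Fubini's theorem gives
\[
\int_0^1\!\!\int_\T(w^\sharp)^2|a_\rho|^2\frac{\dd s\,\dd\rho}{\rho^{1+2\kappa}}=\int_\T\int_0^1\frac{w(s,t)^2}{t^2}\int_0^t\rho^{-2\kappa}|a_\rho(s)|^2\,\dd\rho\,\dd t\,\dd s .
\]
Insert $|a_\rho|^2\le2|a_t|^2+2|a_\rho-a_t|^2$. Since $2\kappa<1$, the first term contributes at most $C[w]^2\norm a_{H^\kappa}^2$. For the second, bound $w$ by its supremum and use
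\[
\int_0^\infty t^{-2}\int_0^t\rho^{-2\kappa}\big(e^{-|j|\rho}-e^{-|j|t}\big)^2\dd\rho\,\dd t=C|j|^{2\kappa},\qquad j\in\Z\setminus\{0\}.
\]
Finally, for every $\kappa$ we have $w^\sharp\le(w\one_{\rho\le\delta})^\sharp+(\rho/\delta)^{1/2}\sup w$. This proves the assertion about vanishing weights. \qed

\subsubsection*{Proof of Lemma~\ref{lem:second}}

Fix $n$. Then $|\cV_t\psi|\le C_n|t||\psi|_1$, so $\cV_t\cD_0^{-1}$ is also a holomorphic family of bounded operators on $L^2(M_1)^2$, vanishing at $t=0$. Consequently
\[
\wt\psi(t)=\psi_0+t\wt\psi_1+t^2\wt\psi_2+\cdots,\qquad\wt\psi_j\in\dom\cD_0 .
\]
By elliptic regularity the series converges, for small $t$, smoothly on compact sets off the axis.

We multiply all spinors by $e^{i(\alpha\theta+s/2)}$. They become multivalued, and $\sD_0$ becomes the free operator
\[
\sD=-i\begin{pmatrix}\partial_s&2\partial_z\\2\partial_{\bar z}&-\partial_s\end{pmatrix},\qquad z=u_1+iu_2 .
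\]
For real $t$, the spinor $(\lambda^{-\alpha}U\wt\psi(t))\circ\Phi_t^{-1}$ solves $\sD\psi=f$ off the helix, by \eqref{eq:conj}. Its Taylor coefficients are
\[
\psi_0,\qquad\psi_1=\wt\psi_1+L_1\psi_0,\qquad\psi_2=\wt\psi_2+L_1\wt\psi_1+L_2\psi_0 .
\]
Here $L_j$ is a differential operator of order $j$ that vanishes for $\rho\ge2^{-n}$. Near the axis its coefficients are polynomials in $z,\bar z$ depending smoothly on $s$, and
\[
L_1=-\phi\,\partial_z-\bar\phi\,\partial_{\bar z}+O(\rho)\,\partial_s+O(1).
\]
We have $\sD\psi_1=\sD\psi_2=0$ off the axis, $E_n'(0)=\cip f{\psi_1}$, and $\frac12E_n''(0)=\cip f{\psi_2}$.

\medskip\noindent\textit{First order:} The half turn $R$ replaces $t$ by $-t$ and fixes $\psi_0$. So $\psi_1$ contains only fibers with odd $m$, and $E_n'(0)=0$.

Near the axis, $\psi_0$ is a convergent series in the powers $\rho^{j-\alpha}$, $j\ge0$, with leading term $e^{is/2}\bar z^{-\alpha}\xi_-$. Hence $\psi_1-\alpha\bar\phi\,e^{is/2}\bar z^{-1-\alpha}\xi_-$ is square integrable near the axis. With $N_*=N-\frac12$, it follows that
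\begin{equation}\label{eq:psi1}
\psi_1=\frac2{\Gamma(\alpha)}\sum_Nc_N\Big(\frac{N_*}2\Big)^{1+\alpha}e^{-iN_*s}\begin{pmatrix}iK_\alpha(N_*\rho)\,e^{i\alpha\theta}\\K_{1+\alpha}(N_*\rho)\,e^{i(1+\alpha)\theta}\end{pmatrix}.
\end{equation}
Indeed, the right side is annihilated by $\sD$, lies in the fibers $m=1$, and has the same singular term modulo $L^2$. The difference of the two sides is therefore an $L^2$ solution with no component in $m=0$. It vanishes because the operators $d_{k,m}$, $m\ne0$, are essentially self-adjoint and invertible.

The expansion of \eqref{eq:psi1} at the axis consists of powers $\rho^{j-\alpha}$ and $\rho^{j+\alpha}$ with $j\in\Z$. The coefficient of $(x/2)^\alpha$ in $K_\alpha(x)$ is $\frac12\Gamma(-\alpha)$. So the terms with powers $\rho^{j+\alpha}$ add up to
\[
\beta(s)z^\alpha\xi_++O(\rho^{1+\alpha}),\qquad\beta(s)=i\,\frac{\Gamma(-\alpha)}{\Gamma(\alpha)}\sum_Nc_N\Big(\frac{N_*}2\Big)^{1+2\alpha}e^{-iN_*s}.
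\]

\medskip\noindent\textit{Second order:} Let
\[
I_\eps(\psi):=-i\int_{\rho=\eps}\cip{\psi_0}{\sigma_\rho\psi}\,\eps\,\dd\theta\,\dd s .
\]
Green's formula gives $\cip f{\psi_2}=I_\eps(\psi_2)$ for small $\eps$. It also gives $I_\eps(\wt\psi_2)\to0$, since $\psi_0$ and $\wt\psi_2$ belong to $\dom\cD_0$. Therefore
\[
\cip f{\psi_2}=\lim_{\eps\to0}I_\eps\big(L_1\psi_1+(L_2-L_1^2)\psi_0\big).
\]
The spinor in parentheses again has an expansion in powers $\rho^{j\pm\alpha}$, with $j$ bounded below. The powers $\rho^{j-\alpha}$ contribute powers $\eps^{j'-2\alpha}$, $j'\in\Z$, to $I_\eps$. None of these is constant, because $2\alpha\notin\Z$. Since the limit exists, it equals the constant term, and this term comes from the powers $\rho^{j+\alpha}$.

Those powers occur only in $L_1\psi_1$, where they add up to $-\alpha\phi\beta z^{\alpha-1}\xi_++O(\rho^\alpha)$. Using $\sigma_\rho\xi_+=e^{i\theta}\xi_-$ and $-\alpha\Gamma(-\alpha)=\Gamma(1-\alpha)$, we obtain
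\[
\cip f{\psi_2}=2\pi i\alpha\int_0^{2\pi}e^{-is/2}\phi(s)\beta(s)\,\dd s=4\pi^2\,\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}\sum_Nc_N^2\Big(\frac{N_*}2\Big)^{1+2\alpha}.
\]
\qed

\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov and A. Casher, \emph{Ground state of a spin-$\frac12$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979), 2461--2462.

\bibitem{BW} G. Bera and T. Walpuski, \emph{Dirac operators twisted by ramified Euclidean line bundles}, arXiv:2503.01392.

\bibitem{DFM} G. David, J. Feneuil and S. Mayboroda, \emph{Dahlberg's theorem in higher co-dimension}, arXiv:1704.00667.

\bibitem{HMT} A. Haydys, R. Mazzeo and R. Takahashi, \emph{An index theorem for $\Z/2$-harmonic spinors branching along a graph}, arXiv:2310.15295.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

\bibitem{Ne} G. Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. \textbf{48} (1976), 235--247.

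\bibitem{Pa} G. J. Parker, \emph{Deformations of $\Z_2$-harmonic spinors on 3-manifolds}, arXiv:2301.06245.

\bibitem{PSS1} F. Portmann, J. Sok and J. P. Solovej, \emph{Self-adjointness and spectral properties of Dirac operators with magnetic links}, J. Math. Pures Appl. (2018), arXiv:1701.04987.

\bibitem{PSS2} F. Portmann, J. Sok and J. P. Solovej, \emph{Spectral flow for Dirac operators with magnetic links}, arXiv:1701.05044.

\bibitem{PSS3} F. Portmann, J. Sok and J. P. Solovej, \emph{Analysis of zero modes for Dirac operators with magnetic links}, arXiv:1705.02959.

\bibitem{Se} S. Semmes, \emph{Quasiconformal mappings and chord-arc curves}, Trans. Amer. Math. Soc. \textbf{306} (1988), 233--263.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Ta} R. Takahashi, \emph{The moduli space of $S^1$-type zero loci for $\Z/2$-harmonic spinors in dimension 3}, arXiv:1503.00767.

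\end{thebibliography}

\end{document}
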